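\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\cd}{\circledast}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathbb K}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\e}{\mathsf e}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Evaluations, norms and integrality]{Evaluations, norms and integrality of Macdonald polynomials in superspace and with prescribed symmetry}
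\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez and Lapointe proved that the Macdonald polynomials in superspace factorize under two specializations. We show that in fermionic degree $m$ these belong to a family of $\binom{m+2}{2}$ specializations, in which any number of fermionic variables may vanish, and we give the product formula for each. We also obtain the norm and two evaluations of the Macdonald polynomials with any number of symmetric and antisymmetric blocks of variables. Finally, we prove that the hook product in the denominator of these formulas clears the denominators of all coefficients. In superspace this is the integrality conjecture of Blondeau-Fournier, Desrosiers, Lapointe and Mathieu.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials in superspace $P_\La(x,\theta;q,t)$ were introduced in \cite{BDLM1,BDLM2}. Let $\La$ have fermionic degree $m$, and let $\PP_\La$ be the coefficient of $\theta_1\cdots\theta_m$ in $P_\La$, divided by the Vandermonde determinant in $x_1,\dots,x_m$. It determines $P_\La$, and it is symmetric both in the \emph{fermionic variables} $x_1,\dots,x_m$ and in the remaining ones. Gonz\'alez and Lapointe \cite{GL} proved product formulas for the norm of $\PP_\La$ and for two of its evaluations. Concha and Lapointe \cite{CL1} deduced a third evaluation and proved an evaluation symmetry. They then found the norm and the principal specialization of the $m$-symmetric Macdonald polynomials \cite{CL2}, on whose first $m$ variables no symmetry is imposed.

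Our main result places the three known evaluations in a two-parameter family. Write $\tau=qt$ and $m=r+r'+k$ with $r,r',k\ge0$. For an indeterminate $u$, let $\mathcal E^{r,r'}_u$ be the specialization
\begin{equation}\label{point}
\begin{gathered}
(x_1,\dots,x_m)\mapsto\bigl(q\tau^{-1},\dots,q\tau^{-r},\;qu,qu\tau,\dots,qu\tau^{r'-1},\;0^k\bigr),\\
p_n(x_{m+1},x_{m+2},\dots)\mapsto\frac{1-u^n}{1-t^n}.
\end{gathered}
\end{equation}
Theorem~\ref{main} states, with explicit exponents in place of the stars, that
\begin{equation}\label{intro}
\mathcal E^{r,r'}_u(\PP_\La)=q^*t^*\,
\frac{\prod_{(i,j)\in\mathcal S_k\La}(1-q^{j-1}t^{m+1-i}u)}
{\prod_{s\in\mathcal B\La}(1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1})}.
\end{equation}
Up to monomial factors and signs, the two evaluations of \cite{GL} are the cases $(r,r')=(m,0)$ and $(m-1,0)$, and that of \cite{CL1} is the case $(0,m)$. For $k\le1$, $\mathcal S_k\La$ is a skew diagram. For $k\ge2$ it is a multiset of cells, which can have repeated elements and can leave the positive quadrant. No other specialization of the fermionic variables to monomials or zeros gives a formula of this shape (Remark~\ref{sharp}). When $m\ge\deg\PP_\La$, the polynomial $\PP_\La$ is a product of two ordinary Macdonald polynomials \cite{BLM}, and the factorization \eqref{intro} can be read off from this. We impose no such restriction.

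We prove two further results. They concern the Macdonald polynomials with prescribed symmetry \cite{BDF,Ba}, for which $x_1,\dots,x_m$ are divided into any number of symmetric and antisymmetric blocks.
\begin{enumerate}
\item We give product formulas for the norm and the evaluation (Theorem~\ref{normeval}), which contain those of \cite{GL} and \cite{CL2}. We also give one for the value at $x_1=\dots=x_m=0$ (Theorem~\ref{origin}), which yields a $q$-binomial theorem.
\item Multiplication by the hook product in the denominator puts all coefficients in $\mathbb Z[q,t]$ (Theorem~\ref{integral}). In superspace this proves \cite[Conjecture~3]{BDLM1}, which to our knowledge was open outside the range of \cite{BLM}. It follows that the Kostka coefficients in superspace lie in $\mathbb Z[q,t]$. We do not prove their conjectured positivity.
\end{enumerate}
In the Jack limit, the evaluation at $x_i=1$ for prescribed symmetry is due to Dunkl \cite{Du}, and Baratta \cite{Ba} remarked that the Jack method did not seem to extend to the Macdonald case. The Jack limit for one symmetric and two antisymmetric blocks gives the $\mathcal N=2$ Jack superpolynomials, whose norm and evaluation are the subject of the conjectures in \cite[Section~6]{ALM}. Our coloured diagrams and hook products are modelled on that paper. Norms for a different scalar product, the constant term one, are computed in \cite{Ba,Sch}.

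The proof in \cite{GL} locates the zeros of the evaluation as a polynomial in $u$. This is not enough when zeros are repeated, so we argue differently. We start from Cherednik's symmetric pairing, which was brought into this subject in \cite{CL1}. Together with a Cauchy identity, it turns $\PP_\La$ into a $q$-difference operator that sends $1$ to a product of one-variable rational functions. We then evaluate this identity at points where the operators act by scalars. Specializing kernel identities at geometric progressions is a standard device (see \cite{KN}), and the vanishing argument of Section~\ref{secorigin} is adapted from the interpolation theory of Knop and Sahi \cite{Kn2,Sa}.

\section{Preliminaries}

We work over $\K=\mathbb Q(q,t)$ and follow \cite{Mac} for partitions and symmetric functions. In particular $a_\lambda(s)$ and $l_\lambda(s)$ are arm- and leg-lengths, $n(\lambda/\mu)=\sum_i(i-1)(\lambda_i-\mu_i)$, and $\delta_m=(m-1,\dots,1,0)$. We put $[n]_t!=\prod_{i=1}^n(1-t^i)/(1-t)$.

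The \emph{weight} of a cell $(i,j)\in\mathbb Z^2$ is $\chi(i,j)=q^{j-1}t^{1-i}$, and $\chi(S)$ is the sum of the weights of the cells of $S$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. For an integer combination of monomials we set $\Exp[\sum c_vv]=\prod(1-v)^{-c_v}$. As usual, $\Exp[v/(1-q)]$ is the formal series $1/(v;q)_\infty$.

\subsection{Symmetric polynomials in superspace}\label{super}
A superpartition $\La=(\La^a;\La^s)$ consists of a strictly decreasing sequence $\La^a$ of $m$ non-negative integers and a partition $\La^s$. Sorting the entries of $(\La^a,\La^s)$ and of $(\La^a+1^m,\La^s)$ gives partitions $\La^*\subseteq\La^\cd$. The cells of $\La^*$ are called boxes and those of $\La^\cd/\La^*$ circles. Transposing the diagram gives $\La'$.

We use the bisymmetric form of superpolynomials throughout, as in \cite{BLM}. The monomials and power sums are then
\begin{align*}
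m_\La&=s_{\La^a-\delta_m}(x_1,\dots,x_m)\,m_{\La^s}(x_{m+1},x_{m+2},\dots),\\
p_\La&=s_{\La^a-\delta_m}(x_1,\dots,x_m)\,p_{\La^s}(x_1,x_2,\dots).
\end{align*}
By \cite{BDLM2}, $\PP_\La-m_\La$ is a combination of the $m_\Omega$ with $\Omega\ne\La$, $\Omega^*\le\La^*$ and $\Omega^\cd\le\La^\cd$ in dominance order. The $\PP_\La$ are orthogonal for the scalar product
\begin{equation}\label{sp}
\LL p_\La,p_\Omega\RR=\delta_{\La\Omega}\,q^{|\La^a|}z_{\La^s}(q,t),
\end{equation}
from which we have dropped a sign depending only on $m$.

\subsection{The non-symmetric Macdonald polynomials}
The facts recalled here can be found in \cite{Ch,Mac2,Mar}, and our conventions are those of \cite{GL,CL1}. Let $s_i$ exchange $x_i$ and $x_{i+1}$. On $\K[x_1,\dots,x_N]$ define
\begin{gather*}
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
(\omega f)(x)=f(qx_N,x_1,\dots,x_{N-1}),\\
Y_i=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
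\end{gather*}
For $\eta\in\mathbb N^N$ let
\[
\rk_\eta(i)=1+\#\{j<i:\eta_j\ge\eta_i\}+\#\{j>i:\eta_j>\eta_i\},
\]
and let $\zeta_\eta$ be the point with coordinates $\zeta_{\eta,i}=q^{-\eta_i}t^{\rk_\eta(i)-1}$. Thus $\zeta_0=(1,t,\dots,t^{N-1})$, and $\zeta_{s_i\eta}=s_i\zeta_\eta$ when $\eta_i\ne\eta_{i+1}$.

The polynomial $E_\eta$ is $x^\eta$ plus terms that are lower in Bruhat order, and $Y_i^{-1}E_\eta=\zeta_{\eta,i}E_\eta$. Moreover $T_iE_\eta\in\K E_\eta+\K E_{s_i\eta}$, and
\begin{equation}\label{TE}
T_iE_\eta=tE_\eta\ \text{ if }\eta_i=\eta_{i+1},\qquad
T_iE_\eta\in tE_{s_i\eta}+\K E_\eta\ \text{ if }\eta_i<\eta_{i+1}.
\end{equation}
Cherednik's pairing $[f,g]=\bigl(f(Y^{-1})g\bigr)(\zeta_0)$ is symmetric and non-degenerate, and
\begin{equation}\label{pair}
[T_if,g]=[f,T_ig],\qquad [f,E_\eta]=f(\zeta_\eta)E_\eta(\zeta_0).
\end{equation}
Note also that $(T_if)(\zeta_0)=tf(\zeta_0)$.

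\subsection{Macdonald polynomials with prescribed symmetry}
A \emph{type} is a division of $\{1,\dots,m\}$ into consecutive intervals $I_1,\dots,I_p$, called blocks, each declared symmetric or antisymmetric. We add the symmetric block $I_0=\{m+1,\dots,N\}$. Let $m_b=|I_b|$, and let $\Sg=\prod_{b\ge0}\Sg(I_b)$ be the group of permutations preserving each block.

Put $\Delta_b^t=\prod_{i<j\in I_b}(tx_i-x_j)$. Let $\Delta^t$ be the product of the $\Delta_b^t$ over the antisymmetric blocks, and let $M$ be its degree. According as $I_b$ is symmetric or antisymmetric, set
\begin{equation}\label{idem}
\e_b=\frac1{[m_b]_t!}\sum_{\sigma}T_\sigma
\quad\text{or}\quad
\e_b=\frac{t^{\binom{m_b}2}}{[m_b]_t!}\sum_{\sigma}(-t)^{-\ell(\sigma)}T_\sigma
=\frac1{[m_b]_t!}\frac{\Delta^t_b}{\Delta^1_b}A_b .
\end{equation}
Here $\sigma$ runs over $\Sg(I_b)$ and $A_b$ is the ordinary antisymmetrizer. The operator $\e=\e_0\e_1\cdots\e_p$ is a projection onto $\Delta^t\K[x]^{\Sg}$.

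A \emph{label} is a vector $\La\in\mathbb N^N$ that decreases weakly on every block and strictly on the antisymmetric ones. The smallest label $\delta$ is $\delta_{m_b}$ on each antisymmetric block and zero elsewhere. Let $\La^R$ be $\La$ with every block reversed.

For a symmetric block, let $\iota_b$ be the number of pairs $i<j$ in $I_b$ with $\La_i\ne\La_j$, and let $f_b=\prod_j[n_j]_t!$, where $n_j$ is the multiplicity of $j$ in that block of $\La$. For an antisymmetric block put $\iota_b=0$ and $f_b=1$. We write
\[
\iota=\iota_0+\dots+\iota_p,\qquad f_\La=f_1\cdots f_p,\qquad
[\mathbf m]!=[m_1]_t!\cdots[m_p]_t!.
\]

\begin{definition}
The polynomial $\PP_\La\in\K[x]^\Sg$, of degree $d=|\La|-M$, is given by
\begin{equation}\label{def}
\Delta^t\PP_\La=(-1)^M\Bigl(\prod_{b=0}^p\frac{[m_b]_t!}{t^{\iota_b}f_b}\Bigr)\,\e E_{\La^R}.
\end{equation}
\end{definition}

When $p=1$ and $I_1$ is antisymmetric, this is the polynomial of Section~\ref{super} \cite{BDLM2}. When $I_1,\dots,I_p$ are singletons, it is the $m$-symmetric Macdonald polynomial, which we denote by $E^{[m]}_\La$. We define $E^{[m]}_\eta$ for every $\eta\in\mathbb N^N$ by sorting the last $N-m$ entries of $\eta$. It is a non-zero multiple of $\e_0E_\eta$, and $E^{[N]}_\eta=E_\eta$.

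The diagram of $\eta$ consists of the boxes of the sorted partition $\eta^*$ and, for each $i\le m$, a circle numbered $i$ at the end of row $\rk_\eta(i)$. That circle has weight $\zeta_{\eta,i}^{-1}$. The boxes and circles together form a partition $\eta^\cd$.

If the row of a box $s$ ends with circle $i$, let $o(s)=o'(s)$ count the circles in the column of $s$ whose number is smaller than $i$. If the row has no circle, let $o(s)=0$ and let $o'(s)$ count all circles in the column. Put
\[
c_\eta=\prod_{s\in\eta^*}\bigl(1-q^{a_{\eta^\cd}(s)}t^{l_{\eta^*}(s)+o(s)+1}\bigr),\qquad
c'_\eta=\prod_{s\in\eta^*}\bigl(1-q^{a_{\eta^*}(s)+1}t^{l_{\eta^*}(s)+o'(s)}\bigr),
\]
and $\Inv(\eta)=\#\{i<j\le m:\eta_i<\eta_j\}$.

For $\nu\in\mathbb N^m$ let $H_\nu=E_\nu(x_1,\dots,x_m;0,t)$. In infinitely many variables, let $\langle\cdot,\cdot\rangle_m$ be the scalar product for which the $H_\nu p_\lambda(x_1,x_2,\dots)$ are orthogonal, with squared norms $q^{|\nu|}t^{\Inv(\nu)}z_\lambda(q,t)$. We have $T_iH_\nu=H_{s_i\nu}$ if $\nu_i>\nu_{i+1}$, and $T_iH_\nu=tH_\nu$ if $\nu_i=\nu_{i+1}$. With the relation $T_i^2=(t-1)T_i+t$, this shows that $T_1,\dots,T_{m-1}$ are self-adjoint.

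\begin{theorem}[see \cite{CL2}]\label{known}
Setting $x_N=0$ in $E^{[m]}_\eta$, where $N>m$, deletes a zero from the last $N-m$ entries of $\eta$ if there is one, and gives $0$ otherwise. The limits of the $E^{[m]}_\eta$ as $N\to\infty$ are orthogonal, and
\begin{align}
\langle E^{[m]}_\eta,E^{[m]}_\eta\rangle_m&=q^{\eta_1+\dots+\eta_m}\,t^{\Inv(\eta)}\,c'_\eta/c_\eta,\label{mnorm}\\
E^{[m]}_\eta(\zeta_0)&=\frac{t^{n(\eta^\cd)-\binom m2+\Inv(\eta)}}{c_\eta}
\prod_{s\in\eta^\cd/(1^m)}\bigl(1-t^N\chi(s)\bigr).\label{meval}
\end{align}
\end{theorem}

The polynomial $\PP_\La$ is obtained from $E^{[m]}_{\La^R}$ by an operator in $x_1,\dots,x_m$ that does not depend on $N$. It therefore has the same stability property.

\section{Evaluation and norm for an arbitrary type}

Give circle $i$ the colour $b$ when $i\in I_b$. The coloured diagram is the same for all $\eta\in\Sg\La$. For $0\le b\le p$, let $\La^{(b)}$ consist of the boxes and of the circles of colour at most $b$, and put $\La^{(-1)}=\La^\cd$. For a box $s$, let $b(s)$ be the colour of the circle in its row, or $0$ if there is none.

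Let $\mathcal B\La$ be the set of boxes that remain after discarding those whose row and column contain circles of the same antisymmetric colour. Define
\begin{gather*}
h_\La=\prod_{s\in\mathcal B\La}\bigl(1-q^{a_{\La^\cd}(s)}t^{l_{\La^{(b(s))}}(s)+1}\bigr),\qquad
h'_\La=\prod_{s\in\mathcal B\La}\bigl(1-q^{a_{\La^*}(s)+1}t^{l_{\La^{(b(s)-1)}}(s)}\bigr),\\
\mathcal S\La=\La^\cd/\delta^\cd,\qquad
v_\La=\frac{t^{n(\La^\cd)+\Inv(\La)}\,\zeta_\La^\delta}{f_\La h_\La},
\qquad\text{where}\quad\zeta_\La^\delta=\prod_i\zeta_{\La,i}^{\delta_i}.
\end{gather*}
In superspace, $h_\La$ is the denominator in \eqref{intro}. Finally, put
\[
\LL f,g\RR=\frac{\langle\Delta^tf,\Delta^tg\rangle_m}{t^M[\mathbf m]!}.
\]
In superspace this agrees with \eqref{sp}, because \eqref{idem} gives $\Delta^ts_{\La^a-\delta_m}=t^M\sum_\sigma(-t)^{-\ell(\sigma)}H_{\sigma\La^a}$.

\begin{theorem}\label{normeval}
For every type, the $\PP_\La$ are orthogonal and
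\begin{align}
\LL\PP_\La,\PP_\La\RR&=\frac{q^{\La_1+\dots+\La_m}\,t^{\Inv(\La)}}{f_\La}\,\frac{h'_\La}{h_\La},\label{norm}\\
\PP_\La(\zeta_\delta)&=\frac{v_\La}{v_\delta}\prod_{s\in\mathcal S\La}\bigl(1-t^N\chi(s)\bigr).\label{eval}
\end{align}
For any two labels we also have
\begin{equation}\label{sym}
\PP_\La(\zeta_\Omega)\,\PP_\Omega(\zeta_\delta)=\PP_\Omega(\zeta_\La)\,\PP_\La(\zeta_\delta).
\end{equation}
\end{theorem}

In superspace, \eqref{sym} is the symmetry of \cite{CL1}. The proof of the theorem rests on three lemmas.

\begin{lemma}\label{lead}
The polynomial $\Delta^t\PP_\La$ is a combination of the $E^{[m]}_\eta$ with $\eta\in\Sg\La$, in which $E^{[m]}_\La$ has coefficient $t^M$. The $\PP_\La$ form a basis of $\K[x]^\Sg$, and $\PP_\delta=1$.
\end{lemma}

\begin{proof}
Let $\eta$ be $\La$ or $\La^R$. Its stabilizer in $\Sg$ is generated by simple transpositions, so \eqref{TE} gives
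\begin{equation}\label{coset}
\Sigma_\eta:=\Bigl(\prod_{b=0}^p\frac{[m_b]_t!}{f_b}\Bigr)\e E_\eta
=\sum_\sigma t^M(-t)^{-\ell_A(\sigma)}\,T_\sigma E_\eta .
\end{equation}
Here $\sigma$ runs over the minimal coset representatives for the stabilizer, and $\ell_A(\sigma)\le M$ is the total length of its components in the antisymmetric blocks.

For $\eta=\La^R$, only the longest representative can produce $E_\La$. It has length $M+\iota$, and it contributes $(-1)^Mt^{M+\iota}E_\La$ by \eqref{TE}. So $\Delta^t\PP_\La$ is a combination of the $E_\eta$, $\eta\in\Sg\La$, in which $E_\La$ has coefficient $t^M$. For singleton blocks this says that $E_\La$ has coefficient $1$ in $E^{[m]}_\La$. Since $\e_0$ fixes $\Delta^t\PP_\La$, the first claim follows.

Distinct labels have disjoint orbits, so the $\PP_\La$ are independent. They form a basis because $\La\mapsto x^{\La-\delta}$ is a degree-preserving bijection onto the $\Sg$-orbits of monomials. Finally, $\La$ is the largest element of its orbit in Bruhat order, so $x^\La$ has coefficient $t^M$ in $\Delta^t\PP_\La$. As $x^\delta$ has coefficient $t^M$ in $\Delta^t$, the constant $\PP_\delta$ is $1$.
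\end{proof}

\begin{lemma}\label{hooks}
We have
\[
(-1)^M\Delta^t(\zeta_{\La^R})=\zeta_\La^\delta\,\frac{c_{\La^R}}{h_\La}
\qquad\text{and}\qquad
\Delta^t(\zeta_\La)=t^M\zeta_\La^\delta\,\frac{c'_\La}{h'_\La}.
\]
\end{lemma}

\begin{proof}
A circle of colour $b(s)$ in the column of a box $s$ ends a shorter row than that of $s$. Compared with the circle in the row of $s$, it therefore has a smaller number in $\La^R$ and a larger number in $\La$. Hence $c_{\La^R}$ and $c'_\La$ are the products defining $h_\La$ and $h'_\La$, extended over all boxes.

The boxes outside $\mathcal B\La$ correspond to the pairs of circles of the same antisymmetric colour $b$. Let such a pair occupy the cells $(i,j)$ and $(i',j')$, with $i<i'$, and let $y$ and $y'$ be the inverses of their weights. The corresponding box is $s=(i,j')$. Its column contains only one circle of colour $b$, so
\[
a_{\La^\cd}(s)=a_{\La^*}(s)+1=j-j',\qquad
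l_{\La^{(b)}}(s)=l_{\La^{(b-1)}}(s)+1=i'-i.
\]
The contributions of the pair to $\Delta^t(\zeta_{\La^R})$ and to $\Delta^t(\zeta_\La)$ are, respectively,
\[
ty'-y=-y\,(1-q^{j-j'}t^{i'-i+1})\quad\text{and}\quad
ty-y'=ty\,(1-q^{j-j'}t^{i'-i-1}).
\]
The product of $y$ over all $M$ pairs is $\zeta_\La^\delta$.
\end{proof}

\begin{lemma}\label{kappa}
Let $\kappa_\La=[\mathbf m]!\,t^{M-\binom m2}v_\La\prod_{s\in\La^\cd/(1^m)}(1-t^N\chi(s))$, which is non-zero. For $g\in\K[x]^\Sg$ and $\eta\in\Sg\La$, we have $[\Delta^tg,\Delta^t\PP_\La]=\kappa_\La\,g(\zeta_\La)$ and
\begin{equation}\label{star}
\frac{\e E_\eta}{E_\eta(\zeta_0)}=\frac{\e E^{[m]}_\eta}{E^{[m]}_\eta(\zeta_0)}
=\frac{\Delta^t(\zeta_\eta)}{\kappa_\La}\,\Delta^t\PP_\La .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pair}, $\e$ is self-adjoint for the pairing. Since $\zeta_\eta\in\Sg\zeta_\La$, we get
\begin{equation}\label{gE}
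[\Delta^tg,\e E_\eta]=g(\zeta_\La)\,\Delta^t(\zeta_\eta)\,E_\eta(\zeta_0).
\end{equation}
The operator $\e_0$ does not change values at $\zeta_0$. This gives the first equality in \eqref{star}. Together with \eqref{def} and \eqref{gE}, it also gives
\[
[\Delta^tg,\Delta^t\PP_\La]=g(\zeta_\La)\,
\frac{(-1)^M[\mathbf m]!}{t^{\iota-\iota_0}f_\La}\,\Delta^t(\zeta_{\La^R})\,E^{[m]}_{\La^R}(\zeta_0).
\]
This equals $\kappa_\La g(\zeta_\La)$ by Lemma~\ref{hooks}, \eqref{meval} and the relation $\Inv(\La^R)=\Inv(\La)+M+\iota-\iota_0$. The two ends of \eqref{star} thus pair equally with every $\Delta^tg$. They are equal because the pairing is non-degenerate on the image of the self-adjoint projection $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normeval}]
The symmetry of the pairing gives $\kappa_\Omega\PP_\La(\zeta_\Omega)=\kappa_\La\PP_\Omega(\zeta_\La)$. For $\Omega=\delta$ this reads $\PP_\La(\zeta_\delta)=\kappa_\La/\kappa_\delta$. Both \eqref{eval} and \eqref{sym} follow.

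Orthogonality follows from Lemma~\ref{lead} and Theorem~\ref{known}. Taking $\eta=\La$ in \eqref{star} and using Lemma~\ref{hooks} and \eqref{meval}, we find
\[
\Delta^t\PP_\La=C\,\e_1\cdots\e_pE^{[m]}_\La,\qquad
C=\frac{[\mathbf m]!\,c_\La h'_\La}{f_\La\,c'_\La h_\La}.
\]
The projection $\e_1\cdots\e_p$ is self-adjoint for $\langle\cdot,\cdot\rangle_m$. Hence, by Lemma~\ref{lead},
\[
\langle\Delta^t\PP_\La,\Delta^t\PP_\La\rangle_m
=C\langle E^{[m]}_\La,\Delta^t\PP_\La\rangle_m
=Ct^M\langle E^{[m]}_\La,E^{[m]}_\La\rangle_m .
\]
Now \eqref{mnorm} gives \eqref{norm}.
\end{proof}

The next two sections use the following notation. Let $X_b=\sum_{i\in I_b}x_i$ and $X=x_1+\dots+x_N$. Put $B_b=\chi(\La^{(b)})$ and $V_b=\chi(\La^{(b)}/\delta^{(b)})$, so that each $V_b$ is a sum of $d$ monomials. At the point $x=\zeta_\La$,
\begin{equation}\label{alph}
X_b=\bar B_b-\bar B_{b-1}\quad(b\ge1),\qquad
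\frac{q(1-t)}{1-q}X=\frac{q(1-t^N)}{1-q}+(1-t)\bar B_0 .
\end{equation}
The first identity lists the circles of colour $b$. The second follows by summing the weights along each row of $\La^*$.

\section{Evaluations of the Macdonald polynomials in superspace}

In this section $p=1$ and $I_1$ is antisymmetric. Thus $\delta=(\delta_m;\emptyset)$, $\mathcal S\La=\La^\cd/\delta_{m+1}$ and $d=|\La|-\binom m2$. Put $\alpha=\La^a-\delta_m$ and $\beta=(\La')^a-\delta_m$.

The \emph{$k$-diagonal} starting at $(i,j)$ consists of the $k$ cells $(i+c,j-c)$ with $0\le c<k$. We define $\mathcal S_k\La$ from $\mathcal S\La$ in two steps, counting cells with multiplicity:
\begin{enumerate}
\item for each non-empty column of $\La$ without a circle, add the $k$-diagonal starting just below that column;
\item for each cell in row $1$ of $\mathcal S\La$, subtract the $k$-diagonal starting at that cell.
\end{enumerate}

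\begin{theorem}\label{main}
Let $\La$ be a superpartition of fermionic degree $m=r+r'+k$. All multiplicities in $\mathcal S_k\La$ are non-negative, their sum is $d$, and
\[
\mathcal E^{r,r'}_u(\PP_\La)=
\frac{t^{\,n(\mathcal S\La)+n(\beta)-(m-r)|\beta|-rd}}{q^{\,(r-1)|\alpha|-n(\alpha)}}\;
\frac{\prod_{(i,j)\in\mathcal S_k\La}(1-q^{j-1}t^{m+1-i}u)}
{\prod_{s\in\mathcal B\La}(1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1})}.
\]
\end{theorem}

\begin{example}
For $\La=(2,1;1)$ we have $\alpha=(1,1)$, $\beta=\emptyset$ and $\mathcal S\La=\{(1,3),(2,2),(3,1)\}$. Only the first column has no circle, so $\mathcal S_2\La=\{(3,1),(4,1),(5,0)\}$ and
\[
\mathcal E^{0,0}_u(\PP_\La)=q^3t^3\,
\frac{(1-u)(1-t^{-1}u)(1-q^{-1}t^{-2}u)}{(1-t)(1-qt^2)(1-q^2t^3)}.
\]
For $\La=(1,0;4,3)$, the cell $(3,3)$ occurs twice in $\mathcal S_2\La$, and the evaluation has the factor $(1-q^2u)^2$.
\end{example}

We prepare the proof in three steps. Let $P_\lambda$ and $Q_\lambda$ be the ordinary Macdonald polynomials with parameters $(q,\tau)$. Let $w=(w_1,\dots,w_m)$ and, in plethystic notation,
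\[
Z=X_1+\frac{q(1-t)}{1-\tau}X_0,\qquad W=w_1+\dots+w_m.
\]
The Cauchy identity \cite[Chapter~VI]{Mac} reads
\begin{equation}\label{cauchy}
\Pi(x,w):=\Exp\Bigl[\Bigl(X_1+\frac{q(1-t)}{1-q}X\Bigr)W\Bigr]
=\sum_{\ell(\lambda)\le m}P_\lambda[Z]\,Q_\lambda(w),
\end{equation}
since the coefficient of $W$ in the exponent is $\frac{1-\tau}{1-q}Z$. The next lemma is known for $N=m$ \cite{Mar} and for $|\lambda|\le m$ \cite{BLM}.

\begin{lemma}\label{pure}
If $\ell(\lambda)\le m$, then $\PP_{(\lambda+\delta_m;\emptyset)}=P_\lambda[Z]$.
\end{lemma}

\begin{proof}
Up to a constant, the reproducing kernel of \eqref{sp} is
\[
\prod_{i,j\le m}\frac1{1-x_iy_j/q}\ \prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
\]
Expand it in the orthogonal basis $\PP_\La$ and set $y=(qw_1,\dots,qw_m,0,0,\dots)$. By stability, only the terms with $\La^s=\emptyset$ survive. Writing $F_\lambda=\PP_{(\lambda+\delta_m;\emptyset)}$, we get
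\[
\Pi(x,w)=\sum_{\ell(\lambda)\le m}b_\lambda F_\lambda(x)F_\lambda(w),\qquad b_\lambda\ne0.
\]
Both $F_\lambda(w)$ and $P_\lambda(w)$ are unitriangular in the Schur basis. When $x_i=0$ for $i>m$, this expansion and \eqref{cauchy} are therefore, in each degree, two Gauss decompositions of the same invertible matrix. By uniqueness, $b_\lambda F_\lambda(w)=Q_\lambda(w)$. It remains to compare coefficients of $Q_\lambda(w)$ for general $x$.
\end{proof}

Let $\mathsf S_J$ divide $w_i$ by $q$ for each $i\in J$. Consider the Macdonald operators
\begin{equation}\label{macop}
D_{e_j}=q^{(1-m)j}\tau^{\binom j2}\sum_{|J|=j}\ \prod_{i\in J,\ i'\notin J}\frac{w_i-\tau w_{i'}}{w_i-w_{i'}}\ \mathsf S_J
\qquad(1\le j\le m).
\end{equation}
These are the operators of \cite[Chapter~VI]{Mac}, rescaled and with both parameters inverted. The inversion does not change $P_\lambda$. They define a homomorphism $g\mapsto D_g$ on symmetric polynomials in $m$ variables, such that
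\begin{equation}\label{eig}
D_gQ_\lambda(w)=g\bigl(q^{1-m-\lambda_1},q^{1-m-\lambda_2}\tau,\dots,q^{1-m-\lambda_m}\tau^{m-1}\bigr)\,Q_\lambda(w).
\end{equation}
The arguments of $g$ are the first $m$ coordinates of $\zeta_{(\lambda+\delta_m;\emptyset)}$. The other coordinates of that point are $t^m,\dots,t^{N-1}$.

At $x=\zeta_\delta$ we have $(1-\tau)Z=q^{1-m}-qt^N$, so
\[
\Pi(\zeta_\delta,w)=\prod_i\frac{(qt^Nw_i;q)_\infty}{(q^{1-m}w_i;q)_\infty}.
\]
Put $\tilde D_g=\Pi(\zeta_\delta,w)^{-1}D_g\,\Pi(\zeta_\delta,w)$. Then $\tilde D_{e_j}$ is obtained from \eqref{macop} by inserting the factor
\begin{equation}\label{gauge}
\prod_{i\in J}\frac{1-t^Nw_i}{1-q^{-m}w_i}
\end{equation}
in front of $\mathsf S_J$.

\begin{proposition}\label{master}
Let $g_\La=\PP_\La(x_1,\dots,x_m,t^m,\dots,t^{N-1})$ and $R_\La(z)=\Exp[z(\bar V_1-t\bar V_0)]$. Then
\[
\tilde D_{g_\La}1=\PP_\La(\zeta_\delta)\prod_{i=1}^mR_\La(w_i).
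\]
\end{proposition}

\begin{proof}
Apply $D_{g_\La}$ to \eqref{cauchy} at $x=\zeta_\delta$. By \eqref{eig} and Lemma~\ref{pure}, the coefficient of $Q_\lambda(w)$ becomes $\PP_\La(\zeta_\Omega)\PP_\Omega(\zeta_\delta)$, where $\Omega=(\lambda+\delta_m;\emptyset)$. So \eqref{sym} gives
\[
D_{g_\La}\Pi(\zeta_\delta,w)=\PP_\La(\zeta_\delta)\,\Pi(\zeta_\La,w).
\]
By \eqref{alph}, $\Pi(\zeta_\La,w)/\Pi(\zeta_\delta,w)=\Exp[W(\bar V_1-t\bar V_0)]$.
\end{proof}

Multiplying a weight by $t^{-1}$ moves its cell one step down. A comparison column by column therefore gives
\begin{equation}\label{cols}
t^{-1}V_0-V_1=\sum_{j}\chi\bigl((\La^*)'_j+1,j\bigr)-\sum_{j=m+1}^{\La^\cd_1}\chi(1,j),
\end{equation}
where the first sum is over the non-empty columns without a circle. In particular, all poles of $R_\La$ are powers of $q$. Since $\tau^{-1}\chi(i,j)=\chi(i+1,j-1)$, we also get
\begin{equation}\label{Sk}
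\chi(\mathcal S_k\La)=V_1+\sum_{c=0}^{k-1}\tau^{-c}\,(t^{-1}V_0-V_1).
\end{equation}
The product of the weights of the circles of $\La$ is $q^{|\La^a|}t^{-|(\La')^a|}$. Hence
\begin{equation}\label{ends}
\begin{gathered}
R_\La(0)=1,\qquad R_\La(\infty)=\rho:=q^{|\alpha|}t^{d-|\beta|},\\
R_\La(z)=\rho\,\Exp[-z^{-1}(t^{-1}V_0-V_1)].
\end{gathered}
\end{equation}

Let $\mathcal V$ be the space of all functions $\tilde D_g1$. It is stable under the $\tilde D_g$. The $g_\La$ span the symmetric polynomials in $m$ variables by Lemma~\ref{lead}, so $\mathcal V$ is spanned by the products $\prod_iR_\La(w_i)$. Its elements are thus regular on $(\mathbb P^1\setminus q^{\mathbb Z})^m$. As $k\le N$, we may define a linear form on $\mathcal V$ by
\[
L(F)=F(\underbrace{\infty,\dots,\infty}_{r'},\,t^{-N},t^{-N}\tau,\dots,t^{-N}\tau^{k-1},\,\underbrace{0,\dots,0}_{r}).
\]

\begin{lemma}\label{char}
Let $\xi$ be $t^m$ times the point in \eqref{point}, with $u=t^{N-m}$. Then $L(\tilde D_g1)=g(\xi)$ for every symmetric polynomial $g$.
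\end{lemma}

\begin{proof}
It suffices to show that $L(\tilde D_{e_j}F)=e_j(\xi)L(F)$ for $F\in\mathcal V$. Call the three groups of indices $J_\infty$, $J_*$ and $J_0$. Give the variables in $J_*$ their prescribed values. Put $w_i=y_i/\epsilon$ on $J_\infty$ and $w_i=\epsilon y_i$ on $J_0$, with the $y_i$ and $\epsilon$ indeterminates. No denominator in any term of $\tilde D_{e_j}F$ vanishes under this substitution.

Suppose that $J$ meets $J_*$, and let $i$ be the least element of $J\cap J_*$. Either $w_i=t^{-N}$, or else $w_i=\tau w_{i-1}$ with $i-1\notin J$. In both cases the term of $J$ vanishes, by \eqref{gauge} or \eqref{macop}.

The other terms have $J=J'\cup J''$ with $J'\subseteq J_\infty$ and $J''\subseteq J_0$, of sizes $j'$ and $j''$. At $\epsilon=0$ the function $\mathsf S_JF$ takes the value $L(F)$, and its coefficient takes the value
\[
q^{(1-m)j}\,(q^mt^N)^{j'}\,\tau^{\binom j2+j''(k+r'-j')}\,\psi_{J'}\psi_{J''}.
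\]
Here $\psi_{J'}=\prod(y_i-\tau y_{i'})/(y_i-y_{i'})$ over $i\in J'$ and $i'\in J_\infty\setminus J'$, and $\psi_{J''}$ is the same product inside $J_0$. The exponent of $\tau$ equals $\binom{j'}2+\binom{j''}2+j''(m-r)$.

The case $\lambda=\emptyset$ of \eqref{eig}, in $r'$ variables, gives $\tau^{\binom{j'}2}\sum_{J'}\psi_{J'}=e_{j'}(1,\tau,\dots,\tau^{r'-1})$, and likewise for $J''$. The coefficients therefore add up to
\[
\sum_{j'+j''=j}e_{j'}\bigl(qt^N,\dots,qt^N\tau^{r'-1}\bigr)\,
e_{j''}\bigl(q^{1-m}\tau^{m-r},\dots,q^{1-m}\tau^{m-1}\bigr)=e_j(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u=t^{N-m}$ with $N$ large. By homogeneity, $g_\La(\xi)=t^{md}\mathcal E^{r,r'}_u(\PP_\La)$. Apply $L$ to Proposition~\ref{master}. Using Lemma~\ref{char}, and then \eqref{eval}, \eqref{Sk} and \eqref{ends}, we get
\begin{align*}
t^{md}\,\mathcal E^{r,r'}_u(\PP_\La)
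&=\PP_\La(\zeta_\delta)\,\rho^{r'}\prod_{c=0}^{k-1}R_\La(t^{-N}\tau^c)\\
&=\frac{v_\La}{v_\delta}\,\rho^{m-r}\Exp\bigl[-t^mu\,\chi(\mathcal S_k\La)\bigr].
\end{align*}
The first and last expressions are rational functions of $u$ that do not depend on $N$. They agree at infinitely many points, so they are equal.

For $i\le m$ we have $\zeta_{\La,i}/\zeta_{\delta,i}=q^{-\alpha_i}t^{\beta_{m+1-i}}$, and so
\[
v_\La/v_\delta=q^{n(\alpha)-(m-1)|\alpha|}\,t^{n(\mathcal S\La)+n(\beta)}/h_\La .
\]
This gives the stated formula. Its left side is a polynomial in $u$, and distinct cells have distinct weights. Hence no multiplicity is negative. The multiplicities add up to $d$ by \eqref{Sk}.
\end{proof}

\begin{remark}\label{sharp}
The family \eqref{point} is complete in the following sense. Let $m\ge1$, keep the specialization of the $p_n$, and send each of $x_1,\dots,x_m$ to $0$ or to a Laurent monomial in $q,t,u$. By Lemma~\ref{pure} with $\lambda=(1)$, one of the polynomials $h_\La\PP_\La$ takes the value $(1-\tau)X_1+q-qu$. A formula of the shape \eqref{intro} requires this to be $\mu-\mu'u$, with $\mu$ and $\mu'$ Laurent monomials in $q,t$. Divisibility by $1-\tau$ forces $\mu=q\tau^{-r}$ and $\mu'=q\tau^{r'}$ for some integers $r$ and $r'$. Since $X_1$ is a sum of at most $m$ monomials, we have $r,r'\ge0$ and $r+r'\le m$. The point is then a rearrangement of \eqref{point}.
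\end{remark}

\section{Evaluation at the origin for an arbitrary type}\label{secorigin}

The specialization $\mathcal E^{0,0}_u$ makes sense for every type. For an antisymmetric block, put $C_b^-=C_b^+=\sum_{i\in I_b}\zeta_{\delta,i}$. For a symmetric block, let $C_b^-$ and $C_b^+$ be the values of $\zeta_{\delta,i}$ at the first and at the last index of $I_b$. Define
\[
\Theta_\La=t^mV_p+\sum_{b=1}^p\bigl(C_b^-V_{b-1}-tC_b^+V_b\bigr).
\]

\begin{theorem}\label{origin}
For every type, $\Theta_\La$ is a sum $\mu_1+\dots+\mu_d$ of $d$ Laurent monomials in $q$ and $t$, and
\[
\mathcal E^{0,0}_u(\PP_\La)=\frac{v_\La}{v_\delta}\prod_{s\in\mathcal S\La}\chi(s)\ \prod_{i=1}^d(\mu_i^{-1}-u).
\]
\end{theorem}

We use the Cauchy identity of Mimachi and Noumi \cite{MN}, in the form given in \cite{CL2}. For certain $b_\nu\in\K$,
\begin{align*}
\mathcal K(x,w)&:=\Exp\Bigl[\sum_{j=1}^mw_j\Bigl(\frac{q(1-t)}{1-q}X+(1-t)(x_1+\dots+x_{j-1})+x_j\Bigr)\Bigr]\\
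&\phantom{:}=\sum_{\nu\in\mathbb N^m}b_\nu\,E_{(\nu,0^{N-m})}(x;q,t)\,E_\nu(w;q^{-1},t^{-1}).
\end{align*}
For $\nu\in\mathbb N^m$, let $w^{(\nu)}$ be the point with coordinates $t^{m-1-N}\zeta_{\nu,j}^{-1}$. We regard $\delta$ as an element of $\mathbb N^m$ when writing $w^{(\delta)}$.

\begin{lemma}\label{vanish}
For every polynomial $F(x)$, the series $[F,\mathcal K]/\mathcal K(\zeta_0,w)$ is a rational function of $w$ that is regular at $w^{(\delta)}$. Its value $L_0(F)$ at that point satisfies
\[
L_0(\Delta^tF)=F(0^m,t^m,\dots,t^{N-1})\,L_0(\Delta^t).
\]
\end{lemma}

\begin{proof}
Let $T_i^*$, $\omega^*$ and $Y_i^*$ be the operators in $w_1,\dots,w_m$ with inverted parameters. By \eqref{pair},
\[
[F,\mathcal K]=F(Y_1^*,\dots,Y_m^*,t^m,\dots,t^{N-1})\,\mathcal K(\zeta_0,w).
\]
The series $\mathcal K(\zeta_0,w)=\prod_j(qt^Nw_j;q)_\infty/(w_j;q)_\infty$ is symmetric. So the quotient in the lemma is $F(\tilde Y_1,\dots,\tilde Y_m,t^m,\dots,t^{N-1})\,1$, where $\tilde Y_i$ is $Y_i^*$ with $\omega^*$ replaced by
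\[
(\tilde\omega f)(w)=\frac{1-t^Nw_m}{1-w_m/q}\,f(w_m/q,w_1,\dots,w_{m-1}).
\]
Let $\mathcal O$ be the ring obtained from $\K[w]$ by inverting all $1-q^aw_j$ with $a\in\mathbb Z$. It is stable under $\tilde\omega$ and the $T_i^*$. Its elements are regular at every $w^{(\nu)}$, because each coordinate of $w^{(\nu)}$ contains a negative power of $t$.

Let $\mathcal O_n\subseteq\mathcal O$ consist of the functions that vanish at all $w^{(\nu)}$ with $|\nu|<n$. If $\nu_i=\nu_{i+1}$, the coefficient of $s_i$ in $T_i^*$ vanishes at $w^{(\nu)}$. Otherwise $s_iw^{(\nu)}=w^{(s_i\nu)}$. Hence $T_i^*$ preserves $\mathcal O_n$, and so does its inverse by the quadratic relation.

If $\nu_m=0$, the last coordinate of $w^{(\nu)}$ is $t^{-N}$, and $\tilde\omega f$ vanishes there. Otherwise $(\tilde\omega f)(w^{(\nu)})$ is a multiple of $f(w^{(\nu')})$, where $\nu'=(\nu_m-1,\nu_1,\dots,\nu_{m-1})$. It follows that $\tilde Y_i\mathcal O_n\subseteq\mathcal O_{n+1}$.

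Since $|\delta|=M$, the form $L_0$ kills every monomial of degree greater than $M$ in $x_1,\dots,x_m$. The lemma follows because $\Delta^t$ is homogeneous of degree $M$ in these variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{origin}]
By Lemma~\ref{kappa}, $[\Delta^t\PP_\La,\mathcal K]$ is $\kappa_\La$ times the value of $\e\mathcal K/\Delta^t$ at $x=\zeta_\La$. Write $\mathcal K=G\,k_1\cdots k_p$, where
\[
k_b=\prod_{i\in I_b}\frac1{1-x_iw_i}\prod_{i<j\in I_b}\frac{1-tx_iw_j}{1-x_iw_j}.
\]
The factor $G$ is $\Sg$-invariant in $x$, so $\e\mathcal K=G\prod_b\e_bk_b$. With $W_b=\sum_{j\in I_b}w_j$, \eqref{alph} gives
\[
\frac{G(\zeta_\La,w)}{\mathcal K(\zeta_0,w)}=\Exp\Bigl[\sum_{b=1}^pW_b\bigl((1-t)\bar B_{b-1}-1\bigr)\Bigr].
\]
Take $N$ so large that, for both labels $\La$ and $\delta$, neither a factor of this product nor any $1-x_iw_j$ with $i,j\le m$ vanishes at the point considered. We may then set $w=w^{(\delta)}$ before applying the $\e_b$.

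Let $I_b$ be symmetric, with last index $j$. Then $w_i=tw_{i+1}$ inside the block, and $k_b$ telescopes to $\Exp[X_bw_j]$. This is symmetric, so it is fixed by $\e_b$.

Let $I_b$ be antisymmetric. Then
\[
k_b=\Exp[X_bW_b]\prod_{i<j\in I_b}(1-tx_iw_j)(1-x_jw_i).
\]
The last product has degree $m_b-1$ in each $x_i$, so $A_b$ sends it to a scalar multiple of $\Delta_b^1$. At $x_i=1/w_i$ only the identity permutation contributes, which shows that the scalar is $\prod_{i<j}(w_i-tw_j)$. It is non-zero, since the $w_i$ in this block contain distinct powers of $q$. Thus $\e_bk_b$ is a non-zero constant times $\Delta_b^t\Exp[X_bW_b]$.

Put $u=t^{N-m}$ and $W_b^\pm=(tu)^{-1}\bar C_b^\pm$. For both kinds of block, the exponential just found is $\Exp[X_bW_b^+]$, and $(1-t)W_b=W_b^+-tW_b^-$. Using \eqref{alph} again, we obtain
\[
L_0(\Delta^t\PP_\La)=c\,\kappa_\La\Exp\Bigl[\sum_{b=1}^p\bigl(W_b^+\bar B_b-tW_b^-\bar B_{b-1}\bigr)\Bigr],
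\]
where $c\ne0$ does not depend on the label. Divide by the same formula for $\delta$. Lemma~\ref{vanish} gives
\[
t^{md}\,\mathcal E^{0,0}_u(\PP_\La)
=\PP_\La(\zeta_\delta)\,\Exp\bigl[u^{-1}(t^{-m}\bar V_p-\bar\Theta_\La)\bigr].
\]
The coefficients of $\Theta_\La$ add up to $d$. Substituting \eqref{eval} thus gives the stated product, with each factor raised to the corresponding coefficient of $\Theta_\La$. This holds for all large $N$, hence identically in $u$. The left side is a polynomial in $u$, so no coefficient is negative.
\end{proof}

Theorems~\ref{normeval} and~\ref{origin} make every coefficient in the following $q$-binomial theorem an explicit product.

\begin{corollary}
For every type,
\[
\prod_{i\ge1}\frac{(ux_i;q)_\infty}{(x_i;q)_\infty}
=\sum_\La\frac{\LL1,1\RR}{\LL\PP_\La,\PP_\La\RR}\,\mathcal E^{0,0}_u(\PP_\La)\,\PP_\La(x).
\]
\end{corollary}

\begin{proof}
The form $\langle\cdot,\cdot\rangle_m$ is the tensor product of a graded form on $\K[x_1,\dots,x_m]$ with Macdonald's scalar product. For an invariant polynomial $g(x_1,\dots,x_m)$, the scalar product of the left side with $g\,p_\lambda$ is therefore
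\[
\LL1,1\RR\,g(0)\prod_i\frac{1-u^{\lambda_i}}{1-t^{\lambda_i}}=\LL1,1\RR\,\mathcal E^{0,0}_u(g\,p_\lambda).
\]
The expansion follows from the orthogonality of the $\PP_\La$.
\end{proof}

The closest earlier identities that we know for such coefficients are the $q$-Baker--Forrester constant term identities of \cite{KNPV,XZ,Zh}. We do not work out the translation here.

\section{Integrality}

\begin{theorem}\label{integral}
For every type and every label, $J_\La=h_\La\PP_\La$ has coefficients in $\mathbb Z[q,t]$.
\end{theorem}

\begin{proof}
We use the theorem of Knop and Sahi \cite{Kn1,Sa}: if $c^{[N]}_\eta$ denotes $c_\eta$ computed with $m=N$, then $c^{[N]}_\eta E_\eta\in\mathbb Z[q,t][x]$. For $\eta\in\Sg\La$, the case $m=N$ of \eqref{meval} reads
\begin{equation}\label{Neval}
c^{[N]}_\eta E_\eta(\zeta_0)=t^{\,n(\La^*)+\#\{i<j\le N:\ \eta_i<\eta_j\}}\prod_{s\in\La^*}\bigl(1-qt^N\chi(s)\bigr).
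\end{equation}
Let $\pi$ be an irreducible element of $\mathbb Z[q,t]$, and let $\mathcal R$ be the localization at $(\pi)$. By unique factorization, it suffices to show that $J_\La\in\mathcal R[x]$ for each $\pi$. Since $\Delta^t$ has a coefficient $\pm1$, Gauss's lemma reduces this to $\Delta^tJ_\La\in\mathcal R[x]$. By stability we may take $N$ as large as we like, depending on $\pi$.

\emph{Case 1: $\pi$ divides $1-q^at^b$ for some $a\ge1$ and $b\ge0$.} Then $q$ is a unit of $\mathcal R$. Also $\pi$ has positive degree in $q$, so $\mathbb Q(t)\subseteq\mathcal R$. Hence $\e$ preserves $\mathcal R[x]$, we have $h_\La\kappa_\La\in\mathcal R$, and $t$ has infinite order modulo $\pi$.

Each factor $1-qt^N\chi(s)$ is then a non-unit for at most one $N$. For large $N$, \eqref{Neval} shows that $E_\eta/E_\eta(\zeta_0)\in\mathcal R[x]$. By \eqref{star},
\[
\Delta^t(\zeta_\eta)\cdot\Delta^tJ_\La\in\mathcal R[x]\qquad\text{for every }\eta\in\Sg\La .
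\]
It remains to choose $\eta$ so that $\Delta^t(\zeta_\eta)$ is a unit. On the coordinates of $\zeta_\La$ in an antisymmetric block, draw an arrow $y\to y'$ when $y'\equiv ty$ modulo $\pi$. A directed cycle would give $t^n\equiv1$ for some $n\ge1$, so there is none. We can thus order the coordinates so that every arrow points backwards. These orderings are realized by some $\zeta_\eta$ with $\eta\in\Sg\La$, and no factor of $\Delta^t(\zeta_\eta)$ is then divisible by $\pi$.

\emph{Case 2: all these binomials are units of $\mathcal R$.} Then $c^{[N]}_\eta$ is a unit, so $E_\eta\in\mathcal R[x]$. By \eqref{coset}, both $\Sigma_\La$ and $\Sigma_{\La^R}$ lie in $\mathcal R[x]$. By \eqref{def} and \eqref{star},
\[
(-1)^M\Delta^t\PP_\La=t^{-\iota}\,\Sigma_{\La^R}
=t^{-\iota}\,\frac{\Delta^t(\zeta_{\La^R})}{\Delta^t(\zeta_\La)}\,
\frac{E_{\La^R}(\zeta_0)}{E_\La(\zeta_0)}\,\Sigma_\La .
\]
The first fraction is $t^{-M}$ times a unit, by the proof of Lemma~\ref{hooks}. The second is $t^{M+\iota}$ times a unit, by \eqref{Neval}. So $\Delta^t\PP_\La$ is a unit times $\Sigma_\La$, and it lies in $\mathcal R[x]$.
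\end{proof}

We return to superspace, where the $m_\Omega$ form a $\mathbb Z$-basis of the bisymmetric polynomials with integer coefficients. Theorem~\ref{integral} is then \cite[Conjecture~3]{BDLM1}. Following that paper, let $s_\Omega=\PP_\Omega|_{q=t=0}$, let $\varphi$ be the linear map with $\varphi(p_\Gamma)=\prod_i(1-t^{\Gamma^s_i})\,p_\Gamma$, and write
\[
J_\La=\sum_\Omega K_{\Omega\La}(q,t)\,\varphi(s_\Omega).
\]

\begin{corollary}
The Kostka coefficients in superspace $K_{\Omega\La}(q,t)$ belong to $\mathbb Z[q,t]$.
\end{corollary}

\begin{proof}
We follow the classical argument for $m=0$. The duality of \cite{BDLM2} (see also \cite[Section~2]{GL}) states that the linear map
\[
p_\Gamma\mapsto(-1)^{|\Gamma|-\ell(\Gamma^s)}q^{|\Gamma^a|}\prod_i\frac{1-q^{\Gamma^s_i}}{1-t^{\Gamma^s_i}}\ p_\Gamma
\]
sends $\PP_\La$ to $\pm(q/t)^{|\La|}$ times $\PP_{\La'}/\LL\PP_{\La'},\PP_{\La'}\RR$, the latter taken with parameters $(t^{-1},q^{-1})$. We have $h'_{\La'}(t,q)=h_\La(q,t)$. So by \eqref{norm} the map sends $J_\La$ to $J_{\La'}(t^{-1},q^{-1})$, up to a sign and a Laurent monomial.

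Let $j_\Gamma$ be the coefficient of $p_\Gamma$ in $J_\La$. By Theorem~\ref{integral}, applied to $\La$ and to $\La'$, we have $j_\Gamma\in\mathbb Q[q,t]$, and $j_\Gamma\prod_i(1-q^{\Gamma^s_i})/(1-t^{\Gamma^s_i})$ is a Laurent polynomial. Hence $\prod_i(1-t^{\Gamma^s_i})$ divides $j_\Gamma$, and $\varphi^{-1}J_\La$ has coefficients in $\mathbb Q[q,t]$.

On the other hand, $\varphi^{-1}$ fixes $x_1,\dots,x_m$ and replaces $X_0$ by $(X_0+tX_1)(1+t+t^2+\cdots)$. So these coefficients also lie in $\mathbb Z[q][[t]]$, and hence in $\mathbb Z[q,t]$. Finally, the $s_\Omega=J_\Omega|_{q=t=0}$ are unitriangular over $\mathbb Z$ in the monomial basis, which gives the result.
\end{proof}

\end{document}
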